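\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Bottleneck phases of the exclusion process with Langmuir kinetics:\\ exact profiles and finite-size bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the totally asymmetric exclusion process with Langmuir kinetics on an open track of $N$ sites with inhomogeneous hopping rates, without any decoupling approximation. For arbitrary rates, we prove that the stationary current equals the mean cost of an optimal directed path, discounted exponentially in time, up to an error $O(N^{-1/2}\ln^{3/2}N)$. We solve the path problem to the same accuracy for any fixed number of bottlenecks, of arbitrary internal structure, and for every binding constant. This proves the local minimal principle for the current profile. The exponent $1/2$ is optimal. For one defect, the mean-field phase diagram of Pierobon, Mobilia, Kouyos and Frey becomes exact once their defect current is replaced by the true capacity of a slow bond. We also determine the limiting profile for independent random rates, where a flat maximal-current region occurs for a whole interval of binding constants.
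\end{abstract}

\maketitle

\section{Introduction}

A single imperfection can reorganize the steady state of a driven system. For molecular motors on a filament, this effect competes with the exchange of motors between the track and the surrounding solution. The standard model is the totally asymmetric simple exclusion process (TASEP) with Langmuir kinetics, or TASEP/LK \cite{pff}. Pierobon, Mobilia, Kouyos and Frey \cite{pmkf} added one slow bond and predicted, in mean-field theory, a family of bottleneck phases. They left clusters of defects and quenched randomness as open directions. Our purpose is to treat all three cases rigorously, starting from the stochastic dynamics.

The model has sites $1,\dots,N$ with occupation numbers $n_i\in\{0,1\}$, and we put $n_0=1$, $n_{N+1}=0$. Bond $i=0,\dots,N$ carries a Poisson clock of rate $r_i\in(0,1]$. When it rings, a particle hops from $i$ to $i+1$ if exclusion permits. Thus $r_0=\alpha$ and $r_N=\beta$ are the entrance and exit rates. Empty sites are filled at rate $\Omega_A/N$ and occupied sites are emptied at rate $\Omega_D/N$. We write
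\begin{equation}
\Lambda=\Omega_A+\Omega_D>0,\qquad \omega=\frac{\Lambda}{N},\qquad
\rho_I=\frac{\Omega_A}{\Lambda}=\frac12+b,\qquad
\eps=\frac{\ln^{3/2}N}{\sqrt N}.
\end{equation}
By particle-hole symmetry we may assume $b\ge0$, that is, a binding constant $K=\Omega_A/\Omega_D\ge1$. The stationary current $j_i=r_i\avg{n_i(1-n_{i+1})}$ determines the density through the exact balance
\begin{equation}\label{balance}
j_i-j_{i-1}=\omega\,(\rho_I-\avg{n_i}).
\end{equation}

We obtain three results. Theorem~\ref{t1} gives a variational formula for $j_i$ with error $O(\eps)$, uniformly over all choices of the rates. Theorem~\ref{t2} evaluates it, still with error $O(\eps)$, for finitely many bottlenecks. Theorem~\ref{t3} gives the limit for random rates.

Section~\ref{review} recalls earlier work. The variational theory is developed in Sec.~\ref{theory}, and the profiles and phase diagrams are derived from it in Sec.~\ref{results}. Section~\ref{concl} concludes.

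\section{Review of previous results}\label{review}

\subsection{Defects with Langmuir kinetics}

The clean TASEP/LK was analyzed by mean-field and hydrodynamic arguments in Refs.~\cite{pff,popkov}. For a bond of rate $q$ at position $x_d$, Ref.~\cite{pmkf} factorizes the correlations across that bond. This gives the limiting current and the defect strength
\begin{equation}\label{mf}
J_{\rm MF}=\frac{q}{(1+q)^2}=\frac14-\delta_{\rm MF}^2,\qquad
\delta_{\rm MF}=\frac{1-q}{2(1+q)} .
\end{equation}
For $\Omega_A=\Omega_D=\Omega$, the predicted current is depleted over a screening length $\delta_{\rm MF}/\Omega$.

Greulich and Schadschneider \cite{gs} extended this picture to many bottlenecks. They proposed a \emph{local minimal principle}: the current is the lower envelope of the profiles generated by the two ends and by the individual bottlenecks, each taken with its true capacity. They supported it by shock-dynamics arguments and simulations. The formula of Theorem~\ref{t2} is their prediction; its proof and the error bound are new.

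The rigorous results on related models that we know of do not cover this steady state. References~\cite{lz} concern the mean-field equations. Bahadoran \cite{bah} proved hydrostatic limits for open systems that conserve particles in the bulk. Xu and Zhao \cite{xz} derived a time-dependent hydrodynamic limit with a source that is singular at the ends, without defects and with an added symmetric dynamics of diverging strength.

\subsection{Defects without Langmuir kinetics}

The maximal current $J(q)$ through a slow bond \cite{jl} is the long-time current across it, starting with all sites to its left full and all others empty. Sepp\"al\"ainen \cite{sep01} proved the hydrodynamic limit in terms of $J(q)$. He also showed that $J$ is continuous and nondecreasing, with $J(0^+)=0$ and $J(1)=1/4$. No closed form is known. By Refs.~\cite{bss} and \cite{ssz}, respectively,
\begin{equation}\label{slow}
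J(q)<\tfrac14\quad\text{for all }q<1,\qquad
\tfrac14-J(q)=O\big((1-q)^\chi\big)\quad\text{for every }\chi .
\end{equation}

For independent, identically distributed rates with essential infimum $r_*>0$, there is a deterministic concave current-density relation $f(\rho)$ \cite{sep99}. Extending Ref.~\cite{bb}, Sly \cite{sly} proved that it has a plateau whenever the rates are not constant:
\begin{equation}\label{plateau}
f(\rho)=\frac{r_*}{4}\quad\text{for}\quad
\Big|\rho-\frac12\Big|\le\sigma_*=\frac14\big(1-r_*\,\overline{r^{-1}}\big),
\end{equation}
where the bar is the average over the disorder.

\subsection{Tools}

For the conservative TASEP, the representation of heights by optimal paths and the use of convex duality are standard \cite{sep99,sep01}. So are backward paths \cite{bf}. Langmuir kinetics spoils this representation, because one attachment shifts the height on a macroscopic part of the track. Our main observation is that these shifts add up to an exponential discount and a noise that is small \emph{simultaneously along all paths of bounded speed}. The estimate is a simple relative of the discrepancy bounds of matching theory \cite{ls}.

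We use two further published results.

(i) Let $F$ be an integrable functional of a Poisson process of intensity $\mu$, and let $DF$ be its change when one point is added. If $|DF|\le a_1$ and $\int(DF)^2d\mu\le a_2$, then \cite{wu}
\begin{equation}\label{wu}
{\rm Prob}\big(|F-\avg F|>r\big)\le2\exp\Big[-\frac{r}{2a_1}\ln\Big(1+\frac{a_1r}{a_2}\Big)\Big].
\end{equation}

(ii) The clean open TASEP with $\ell$ sites, entrance rate $1$ and exit rate $\beta$ has current $Z_{\ell-1}/Z_\ell$, where \cite{dehp}
\begin{equation}\label{gen}
\sum_{\ell\ge0}Z_\ell z^\ell=\frac1{(1-\zeta)(1-\zeta/\beta)},\qquad
\zeta=\frac{1-\sqrt{1-4z}}2 .
\end{equation}

\section{Variational theory}\label{theory}

From now on lengths and times are measured in units of $1/\omega$. Bond $i$ sits at $y=\omega i\in[0,\Lambda]$ and rings at rate $r_i/\omega$. Each site is refreshed at rate $1$, becoming occupied with probability $\rho_I$. Functions of the bonds are interpolated linearly, and rounding errors $O(\omega)$ are not displayed.

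An estimate holds \emph{with overwhelming probability} (w.o.p.) if, for each $\chi$, a suitable choice of its constant $C$ makes it fail with probability at most $N^{-\chi}$ for large $N$. In this section the constants depend only on $\Omega_A$ and $\Omega_D$. The quantities we average have bounded second moments, so the exceptional events do not affect their means.

\subsection{Paths and their costs}

Fix an observation time $T$, and let $u\ge0$ denote the time counted backward from $T$. A \emph{path} of duration $t$ is a right-continuous step function $\gamma(u)$, $0\le u\le t$, whose values are bonds. It may jump at $u=0$ from its starting point. A jump is regarded as a succession of unit steps, and the path visits every bond it passes. The path \emph{pays} for a ring of bond $y$ at time $u$ if $\gamma(u)=y$. Its bare and discounted costs are
\begin{equation}
B(\gamma)=\omega\,\#\{\text{rings paid}\}+\frac\omega2\,\#\{\text{unit steps}\},\qquad
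S(\gamma)=\int_0^te^{-u}\,(dB-b\,d\gamma).
\end{equation}
Before discounting, $S$ charges $\omega$ for a ring, $\omega\rho_I$ for a left step and $\omega(1-\rho_I)$ for a right step. All three charges are nonnegative.

For a piece of a path, the discount is counted from the start of the piece. Cutting or joining paths at the instant of a ring changes costs by at most $\omega$. We write $B_t(y,y')$ and $S_t(y,y')$ for the minimal costs from $y$ to $y'$ in time $t$, and define
\begin{equation}\label{value}
V(y)=\lim_{t\to\infty}\min_{y'}S_t(y,y'),\qquad v(y)=\avg{V(y)} .
\end{equation}
The limit is increasing. It differs from its value at time $t$ by at most the cost of standing still afterward, whose mean is at most $e^{-t}$. Note that $V$ depends on the hopping clocks only. We need three elementary facts.

\emph{Lazy paths.} Call a path lazy if, apart from a final jump, it moves only when its current bond rings, and then by at most one step. Any path can be made lazy, keeping its endpoints and the bonds visited, without increasing $B$ or $S$.

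To see this, list its unit steps and paid rings in order, at times $u_1\le u_2\le\dots$. Let $y_l$ be the bond occupied just before move $l$. Perform move $l$ instead at the first ring $u_l'$ of $y_l$ after $u'_{l-1}$, with $u_0'=u_0=0$. Since $y_l$ does not ring in $(u_{l-1},u_l)$, induction gives $u_l'\ge u_l$. Steps left over are made at time $t$. Every charge has been delayed or dropped.

\emph{Speed limit.} A lazy path has three options at each ring. The probability that some lazy path from a given point meets $l$ rings within time $s$ is therefore at most $(3s/\omega)^l/l!$. A union bound shows that, w.o.p., all lazy paths obey
\begin{equation}\label{speed}
|\gamma(u')-\gamma(u)|\le10|u'-u|+\sqrt\omega
\end{equation}
before their final jump. Here and below, starting points and times range over a region of size polynomial in $N$.

\emph{Concentration.} Adding a ring cannot lower a minimal cost. It raises it by at most $\omega$ (by $\omega e^{-u}$ for $S$), and only if the ring lies on a chosen optimal path. Hence Eq.~(\ref{wu}) applies with $a_1=\omega$, and with $a_2=\omega t$ for $B$ and $a_2=\omega/2$ for $S$. So w.o.p.\ $V$, and $B_t,S_t$ for $t\le1$, are within $C\eps$ of their means. The same holds when paths are restricted to a given interval of bonds.

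These bounds hold simultaneously for all endpoints, starting times and durations. Indeed, a union bound covers a time grid of mesh $\omega$, and w.o.p.\ no bond rings more than $C\ln N$ times in one mesh interval.

Splitting the paths in Eq.~(\ref{value}) at a time $t\le1$ now gives, w.o.p.,
\begin{equation}\label{dp}
v(y)=\min_{\gamma\ {\rm from}\ y}\big\{S(\gamma)+e^{-t}v(\gamma(t))\big\}+O(\eps).
\end{equation}
Since a path may begin with a step, $\rho_I-1\le v'\le\rho_I$. A final jump therefore never helps in Eq.~(\ref{dp}), and the minimum may be restricted to lazy paths without one.

\subsection{Representation of the steady state}

\begin{theorem}\label{t1}
There is a constant $C$, depending only on $\Omega_A$ and $\Omega_D$, such that for all rates $r_0,\dots,r_N\in(0,1]$,
\begin{equation}
\max_i|j_i-v(\omega i)|\le C\eps .
\end{equation}
Moreover, in the steady state, $\max_i\big|N^{-1}\sum_{k\le i}(n_k-\avg{n_k})\big|\le C\eps$ w.o.p.
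\end{theorem}

\pf Introduce a discounted height. At the entrance, let $H(0,T)=\omega\sum e^{-(T-s)}$, summed over the times $s\le T$ at which a particle entered. Elsewhere put
\begin{equation}\label{height}
H(\omega i,T)=H(0,T)+\omega\sum_{k=1}^i\,[\rho_I-n_k(T)] .
\end{equation}
By Eq.~(\ref{balance}), $\avg{H(\omega i,T)}=j_i$ in the steady state. A hop across a bond raises $H$ by $\omega$ at that bond and nowhere else. Between hops, $dn_k=(\rho_I-n_k)ds+dm_k$, where $m_k$ is the martingale of attachments and detachments at site $k$. Therefore
\begin{equation}\label{dH}
dH=-H\,ds+dM,\qquad M(\omega i,s)=-\omega\sum_{k\le i}m_k(s).
\end{equation}
Equation~(\ref{height}) gives $H(y)\le H(y-\omega)+\omega\rho_I$, with equality if the site to the left of bond $y$ is empty. Likewise $H(y)\le H(y+\omega)+\omega(1-\rho_I)$, with equality if the site to its right is full. Following $e^{-u}H$ along any path from $y$, we obtain
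\begin{equation}\label{along}
H(y,T)\le S(\gamma)+e^{-t}H(\gamma(t),T-t)+{\cal M}(\gamma).
\end{equation}
Here ${\cal M}(\gamma)$ is the integral of $-\omega e^{-u}dm_k$ over the space-time region between the line $y=0$ and the path.

Equality holds for the following lazy path. At a ring of its bond, it stays if the hop succeeded. Otherwise it steps left if the left site was empty, and right if not.

We claim that w.o.p.\ $|{\cal M}(\gamma)|\le C\eps$ for all paths that obey Eq.~(\ref{speed}) and have $t\le\ln N$. It suffices to treat one unit of time, since the factors $e^{-u}$ make successive units summable.

Consider the dyadic space-time squares of side $a$, with $\sqrt\omega\le a\le1$. The noise integrated over a given square is a martingale with jumps at most $\omega$ and predictable variance at most $2\omega a^2$. By Bernstein's inequality for martingales, w.o.p.\ it is bounded on all squares by
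\[
C\big(a\sqrt{\omega\ln N}+\omega\ln N\big).
\]
Also, w.o.p.\ each smallest square contains at most $C\ln N$ refreshments. The total variation of the noise on it is then $O(\omega\ln N)$.

By Eq.~(\ref{speed}), the path meets $O(1/a)$ squares of side $a$. Decompose the region into maximal dyadic squares. There are $O(1/a)$ of each size, and the remainder lies in $O(\omega^{-1/2})$ smallest squares. Summing over the $O(\ln N)$ sizes gives $C\sqrt\omega\,\ln^{3/2}N$, as claimed.

The sum of the first two terms on the right of Eq.~(\ref{along}) is minimized by a lazy path without final jump. Applying the claim to that path and to the path of equality, we get w.o.p.
\begin{equation}\label{rep}
H(y,T)=\min_{y'}\big\{S_t(y,y')+e^{-t}H(y',T-t)\big\}+O(\eps).
\end{equation}
W.o.p.\ the stationary height is bounded by a constant. Taking $t=\ln N$ and using concentration, we find $H(y,T)=v(y)+O(\eps)$ for all $y$. Both assertions follow.
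\epf

Theorem~\ref{t1} has two consequences that hold for every arrangement of defects. The number of particles in any segment fluctuates by at most $O(\sqrt N\ln^{3/2}N)$, so domain walls cannot delocalize. Further, $v$ is nondecreasing in each rate. Slowing down any set of bonds therefore cannot raise any local current by more than $O(\eps)$.

In Ref.~\cite{pmkf} the two end sites have no Langmuir kinetics. This adds only $O(\omega)$ to the drift in Eq.~(\ref{dH}) and to $\avg H-j_i$, so our three theorems hold for that convention too.

\subsection{The capacity of a window}

A \emph{window} $I$ is an interval of bonds, of length $|I|$. Its \emph{capacity} $c(I)$ is the stationary current of the TASEP on $I$, without Langmuir kinetics, between a full reservoir on the left and an empty one on the right.

For this system use the ordinary height $G$, which has spatial increments $\omega(\frac12-n_k)$ and rises by $\omega$ at each hop. There is now neither discount nor noise, and the argument for Eq.~(\ref{rep}) gives the exact identity
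\begin{equation}\label{cons}
G(y,T)=\min_{y'}\{B^I_t(y,y')+G(y',T-t)\},
\end{equation}
where paths stay in $I$. In the steady state, $G$ grows at mean rate $c(I)$. Changing an endpoint alters $B^I_t$ or $G$ by at most $|I|/2$. Hence
\begin{equation}\label{cap}
\avg{B_t^I(y,y)}\ge c(I)\,t,\qquad \avg{B_t^I(y,y')}=c(I)\,t+O(|I|).
\end{equation}
Letting $t\to\infty$ shows that $c(I)$ cannot increase when $I$ is enlarged or its rates are lowered.

Take a window with $\ell$ sites whose rates are all $1$, except the last, which is $\beta$. Multiply Eq.~(\ref{gen}) by $\beta(1-\beta)-z=(\beta-\zeta)(1-\beta-\zeta)$. The right side becomes $\beta-\beta^2/(1-\zeta)$, and comparing coefficients gives
\[
c(I)=\beta(1-\beta)+\beta^2\,{\rm Cat}_\ell/Z_\ell ,
\]
with ${\rm Cat}_\ell$ the Catalan number. The last term increases with $\beta$ and equals $1/(8\ell+4)$ at $\beta=1/2$. At $\beta=1$ one has $c=(\ell+2)/(4\ell+2)$. Since $c$ is monotone in $\beta$,
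\begin{equation}\label{ends}
0\le c(I)-\hat\beta(1-\hat\beta)\le1/\ell,\qquad \hat\beta=\min(\beta,\tfrac12).
\end{equation}
The same holds at the entrance with $\hat\alpha=\min(\alpha,\frac12)$.

Call a window \emph{narrow} if it has between $\sqrt N$ and $3\sqrt N$ bonds. It then has $c(I)\le\frac14+C\eps$. By Eq.~(\ref{cap}) and concentration, a $B$-optimal path in it has bare cost $c(I)u+O(\eps)$ up to every time $u\le1$. Integrating by parts, we find that w.o.p.\ any two of its bonds are joined, in any time $t\le1$, by a path in $I$ with
\begin{equation}\label{narrow}
B=c(I)\,t+O(\eps),\qquad S=c(I)(1-e^{-t})+O(\eps).
\end{equation}
Inserting such a loop with $t=1$ into Eq.~(\ref{dp}) gives
\begin{equation}\label{vwin}
v(y)\le c(I)+C\eps\le\tfrac14+C'\eps\qquad(y\in I,\ I\text{ narrow}).
\end{equation}

\subsection{Costs on a clean lattice}

Call a function $\theta(u)=b+pe^u$ \emph{admissible} on $[0,t]$ if $|\theta(t)|\le\frac12$. Then $|\theta|\le\frac12$ on the whole interval. It describes a uniform density $\frac12+\theta$ relaxing toward $\rho_I$, seen backward in time.

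\begin{lemma}\label{clean}
Consider the infinite lattice with all rates $1$, and let $R=\max(\Lambda,11)$. W.o.p., for $t\le1$ and $|z|\le R$,
\begin{align}
S_t(y,y+z)&=\max_{\theta\ {\rm admissible}}\Big\{\int_0^te^{-u}\big(\tfrac14-\theta^2\big)du+pz\Big\}+O(\eps),\label{Sclean}\\
B_t(y,y+z)&=\max_{|\theta|\le1/2}\big\{(\tfrac14-\theta^2)t+\theta z\big\}+O(\eps).\label{Bclean}
\end{align}
\end{lemma}

\pf Let $\bar S(z)=\avg{S_t(0,z)}$. A path from $0$ to $z+\omega$ must meet or cross a path from $\omega$ to $z$. Exchange their remainders at the first such time. The total cost does not increase, because the cost of a jump is a convex function of its displacement. By translation invariance,
\[
2\bar S(z)\le\bar S(z+\omega)+\bar S(z-\omega),
\]
so $\bar S$ is convex. Appending a final step shows that its slopes lie in $e^{-t}[-\rho_I,1-\rho_I]$. This is exactly the set of admissible $p$.

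Start the infinite TASEP/LK at time $T-t$ from the product measure of density $\frac12+\theta(t)$, with $H(0,T-t)=0$. Hopping preserves homogeneous product measures, and refreshing only changes their density. So the state at time $T-u$ is the product measure of density $\frac12+\theta(u)$, and
\[
\avg{H(0,T)}=\int_0^te^{-u}\big(\tfrac14-\theta^2\big)du .
\]
Hoeffding's inequality gives $e^{-t}H(z,T-t)=-pz+O(\eps)$ w.o.p.\ for $|z|\le R$. The proof of Eq.~(\ref{rep}) applies at $y=0$, with sums to the left of $0$ counted negatively. By Eq.~(\ref{speed}), only $|z|\le R$ matters in the minimum. Thus, for every admissible $p$,
\[
\min_{|z|\le R}\{\bar S(z)-pz\}=\int_0^te^{-u}\big(\tfrac14-\theta^2\big)du+O(\eps).
\]
A convex function is the maximum of its supporting lines. This gives Eq.~(\ref{Sclean}) for the mean, and concentration does the rest. Equation~(\ref{Bclean}) follows in the same way from Eq.~(\ref{cons}) on the infinite lattice, using the stationary product measures.
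\epf

\subsection{Two comparison lemmas}

We couple the track to the clean infinite lattice by adding rings and bonds. A path on the track is \emph{clean} if it spends no time on bonds of rate less than $1$. Lemma~\ref{clean} bounds its cost from below.

For $b>0$, optimal paths on the infinite lattice are curved and may leave the track. The next two lemmas deal with this while keeping the error $O(\eps)$, even where the density is close to $\frac12$.

Call a Lipschitz function $\phi$ on $[0,\Lambda]$ a \emph{subsolution} if, almost everywhere,
\begin{equation}\label{sub}
|\sigma|\le\tfrac12\quad\text{and}\quad\phi\le\tfrac14-\sigma^2,\qquad\text{where }\sigma=b-\phi' .
\end{equation}

\begin{lemma}\label{low}
W.o.p., for every subsolution $\phi$ and every clean path from $y$ to $y'$ of duration $t\le1$,
\begin{equation}\label{lowineq}
S(\gamma)\ge\phi(y)-e^{-t}\phi(y')-C\eps .
\end{equation}
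\end{lemma}

\pf The inequality is stable under joining two paths. Cutting at a rightmost point $y^*$, we may assume that the path either ends or starts at $y^*$. In these two cases put, respectively,
\[
\vartheta(u)=\max(b+pe^u,0),\qquad \vartheta(u)=\min(b+pe^u,0).
\]
Since $b\ge0$, the truncation acts on a final time interval in the first case and on an initial one in the second.

Vary $p$ continuously, starting from $\vartheta\equiv0$, until either $2\int_0^t\vartheta\,du=y'-y$ or $|\vartheta(t)|=\frac12$. Let $\bar y(u)=y+2\int_0^u\vartheta$. If necessary, complete it by a final jump to $y'$, which has the sign of $\vartheta(t)$. Then $\bar y$ runs monotonically from $y$ to $y'$, and it equals $y^*$ on the truncated interval.

Use Eq.~(\ref{Sclean}) on the untruncated interval. On the truncated one, use Eq.~(\ref{Bclean}) with $\theta=0$ for all initial pieces and integrate by parts. With $P=e^{-u}(\vartheta-b)$, the result is
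\[
S(\gamma)\ge\int_0^te^{-u}\big(\tfrac14-\vartheta^2\big)du+\int_0^tP\,d\gamma-C\eps .
\]
The function $P$ is continuous and nondecreasing, and it increases only where $\bar y=y^*\ge\gamma$. So $\int P\,d(\gamma-\bar y)=\int(\bar y-\gamma)\,dP\ge0$, and we may replace $\gamma$ by $\bar y$ on the right.

Finally, Eq.~(\ref{sub}) and $(\sigma-\vartheta)^2\ge0$ give
\[
-\frac{d}{du}\big[e^{-u}\phi(\bar y)\big]=e^{-u}\big[\phi+2\vartheta(\sigma-b)\big]
\le e^{-u}\big(\tfrac14-\vartheta^2\big)+P\,\frac{d\bar y}{du}.
\]
Where $\vartheta=0$, this only uses $\phi\le\frac14$. Across a final jump, $|\sigma|\le\frac12$ gives $-e^{-t}\Delta\phi\le P(t)\Delta\bar y$. Integration yields Eq.~(\ref{lowineq}).
\epf

\begin{lemma}\label{up}
Let $\theta$ be admissible on $[0,t]$, with $t\le1$, and suppose it does not change sign. Let $y$ and $y'=y+2\int_0^t\theta\,du$ lie on the track. Then, for arbitrary rates in $(0,1]$,
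\begin{equation}
v(y)-\big[\tfrac14-\theta(0)^2\big]\le e^{-t}\big\{v(y')-\big[\tfrac14-\theta(t)^2\big]\big\}+C\eps .
\end{equation}
\end{lemma}

\pf The expression maximized in Eq.~(\ref{Sclean}) is concave in $p$. For $z=y'-y$ its derivative vanishes at the given $\theta$. So w.o.p.\ the optimal path $\gamma$ from $y$ to $y'$ on the clean infinite lattice has cost
\begin{equation}\label{opt}
\int_0^t\big[e^{-u}(\tfrac14-\theta^2)+2p\theta\big]du+O(\eps)
=\tfrac14-\theta(0)^2-e^{-t}\big[\tfrac14-\theta(t)^2\big]+O(\eps).
\end{equation}
We must confine this path to the track. In this proof all costs are discounted from $u=0$.

For a piece of $\gamma$, call \emph{excess} its cost minus $\int e^{-u}(\frac14-\theta^2)du+p\Delta\gamma$. The excess is additive, and its total is $O(\eps)$. By Lemma~\ref{clean} it is at least $-C\eps$ on each piece with endpoints on the track. It is therefore $O(\eps)$ on each such piece.

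Suppose the piece over $[s,s+\tau]$ is a loop, and let $\bar\theta$ be the mean of $\theta$ over this interval. The function $\tilde\theta=\theta-\bar\theta e^{u-s-\tau}$ is admissible there, since $\theta(s+\tau)$ and $\bar\theta$ have the same sign. Using it in Eq.~(\ref{Sclean}), we see that the excess of the loop is at least
\[
\int_s^{s+\tau}e^{-u}(\theta^2-\tilde\theta^2)\,du-C\eps
=e^{-s-\tau}\bar\theta^2(2\tau-1+e^{-\tau})-C\eps\ge e^{-1}\tau\bar\theta^2-C\eps .
\]
Thus $\tau\bar\theta^2=O(\eps)$. As $|\theta|$ is a nonnegative affine function of $e^u$, we have $\max|\theta|\le2e|\bar\theta|$ on the interval. Hence $\int\theta^2du=O(\eps)$, and the loop costs $\frac14\int e^{-u}du+O(\eps)$. By Eq.~(\ref{narrow}) it can be replaced by a loop in a narrow window of the track, at extra cost at most $C\eps$.

Do this for the portion of $\gamma$ between its first and last visits to bond $0$. In each remaining piece, do the same for bond $N$. After at most three replacements the path lies on the track. Deleting the added rings does not raise its cost. Equations~(\ref{dp}) and (\ref{opt}) now give the claim.
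\epf

\section{Results: profiles and phase diagrams}\label{results}

\subsection{Several bottlenecks: the local minimal principle}

Fix positions $0=x_0<x_1<\dots<x_m<x_{m+1}=1$ and put $y_k=\Lambda x_k$. For $1\le k\le m$, \emph{bottleneck} $k$ consists of the bonds with $|i-Nx_k|\le\sqrt N$. Their rates are arbitrary in $(0,1]$ and may depend on $N$. A single slow bond and a cluster of interacting defects are special cases. All other bulk rates equal $1$.

The capacity $J_k$ is the limit of $c(I)$ when the bottleneck is padded with more and more unit-rate bonds on both sides. For the ends we put $J_0=\hat\alpha(1-\hat\alpha)$ and $J_{m+1}=\hat\beta(1-\hat\beta)$. We refer to the bottlenecks and the two end bonds together as \emph{obstacles}, and write $J_k=\frac14-\delta_k^2$ with $\delta_k\ge0$.

Each obstacle generates a profile $\psi_k(y)$, given parametrically by
\begin{equation}\label{branch}
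\theta_s=b+(\pm\delta_k-b)e^{-s},\qquad
y=y_k-2\int_0^s\theta_{s'}\,ds',\qquad
\psi_k=\tfrac14-\theta_s^2\qquad(s\ge0).
\end{equation}
The upper sign gives the high-density branch upstream. The lower sign gives the low-density branch downstream, which is followed only while $\theta_s\le0$. Beyond the reach of the two branches we set $\psi_k=\frac14$.

\begin{theorem}\label{t2}
Let $j(x)=\min_{0\le k\le m+1}\psi_k(\Lambda x)$ and $\rho(x)=\rho_I-j'(x)/\Lambda$. In the steady state,
\begin{equation}\label{main}
\max_i|j_i-j(i/N)|\le C\eps,\qquad\text{and w.o.p.}\quad
\max_i\Big|\frac1N\sum_{k\le i}n_k-\int_0^{i/N}\!\rho\,dx\Big|\le C\eps .
\end{equation}
The constants depend on $\Omega_A$, $\Omega_D$ and the positions $x_k$, but not on $\alpha$, $\beta$ or the rates inside the bottlenecks.
\end{theorem}

In particular, the bounds hold on the phase boundaries as well. The case $m=0$ gives the phase diagram of the clean TASEP/LK \cite{pff}.

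\medskip
\pf Put $\phi=\min_k\psi_k$. By Theorem~\ref{t1} and Eq.~(\ref{balance}), it suffices to show that $v=\phi+O(\eps)$.

Let $d$ be half the smallest distance between the $y_k$. Along a branch, $\psi_k'=b-\theta_s$, so the second relation in Eq.~(\ref{sub}) holds with equality. For $b=0$ this is also true of the constant $\frac14$. For $b>0$, the upstream branch of the exit covers the whole track, with $\theta_s\ge b(1-e^{-s})$ and $\Lambda-y\le s$. The constant parts then play no role, and
\begin{equation}\label{gap}
\phi(y_k)\le\psi_{m+1}(y_k)\le\tfrac14-\delta_*^2\quad(k\le m),\qquad \delta_*=b(1-e^{-d}).
\end{equation}
In both cases $\phi$ is a subsolution. Fix $\tau\in(0,\frac12]$ with $20\tau<d$ and $b\tau\le2\delta_*e^{-\tau}$.

\emph{Step 1: paths near an obstacle.} Let $\lambda=\frac14-\delta^2\in[0,J_k]$ with $\delta\ge0$. W.o.p., every path that stays within distance $d$ of $y_k$, with duration $t\le1$ and displacement $z$, satisfies
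\begin{equation}\label{near}
B(\gamma)\ge\lambda t+\delta|z|-C\eps .
\end{equation}
To prove this, cut the path at its first and last visits to the obstacle, if there are any. The outer pieces are clean, and Eq.~(\ref{Bclean}) with $\theta=\pm\delta$ applies to them. Jumps of length $O(\sqrt\omega)$ turn the middle piece into a loop at $y_k$. The window of radius $d$ has capacity at least $J_k$. By the first part of Eq.~(\ref{cap}) and concentration, the loop costs at least $J_k$ times its duration, minus $C\eps$. Adding the three pieces gives Eq.~(\ref{near}).

For such a path that starts and ends in the obstacle, put $w(u)=\gamma(u)-y_k$. Let $g(u)$ be its bare cost up to time $u$, minus $\lambda u$. Equation~(\ref{near}) and an integration by parts give
\begin{gather}
g(u)\ge\delta|w(u)|-C\eps,\qquad g(t)-g(u)\ge\delta|w(u)|-C\eps,\label{g}\\
S(\gamma)-\lambda(1-e^{-t})=e^{-t}g(t)+\int_0^te^{-u}(g-bw)\,du+O(\eps).\label{abel}
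\end{gather}

\emph{Step 2: the lower bound.} By Eq.~(\ref{speed}), a lazy path of duration $\tau$ without final jump meets at most one obstacle $k$. If it does, it stays within $d$ of $y_k$. Its pieces before the first visit and after the last visit obey Eq.~(\ref{lowineq}).

For the middle piece take $\lambda=\phi(y_k)$, and let $w^*=\max(0,\max_uw)$. By Eqs.~(\ref{g}) and (\ref{abel}),
\[
S(\gamma)-\lambda(1-e^{-t})\ge(2\delta e^{-\tau}-b\tau)\,w^*-C\eps\ge-C\eps .
\]
The last inequality holds because $w^*=0$ at the exit, while $\delta\ge\delta_*$ at the other obstacles. So the whole path obeys Eq.~(\ref{lowineq}). Equation~(\ref{dp}) now gives
\[
\max(\phi-v)\le e^{-\tau}\max(\phi-v)+C\eps,
\]
and hence $v\ge\phi-C'\eps$.

\emph{Step 3: reduction of the upper bound.} We claim that it is enough to prove
\begin{equation}\label{atk}
v(y_k)\le J_k+C\eps\qquad\text{for each }k.
\end{equation}
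Divide a branch in Eq.~(\ref{branch}) into segments of length at most $1$ in $s$. Traversed toward the obstacle, each segment satisfies the hypotheses of Lemma~\ref{up}. The errors form a geometric series, so Eq.~(\ref{atk}) implies $v\le\psi_k+C\eps$ along the branch. Where $\psi_k=\frac14$ we use Eq.~(\ref{vwin}).

For the two ends, Eq.~(\ref{atk}) follows from Eqs.~(\ref{ends}) and (\ref{vwin}). For a bottleneck with $\delta_k<\delta_*$, it then follows from $v\le\psi_{m+1}+C\eps$ and Eq.~(\ref{gap}).

\emph{Step 4: the remaining bottlenecks.} Now either $b=0$ or $\delta_k\ge\delta_*>0$. Place the bottleneck alone on an otherwise clean infinite lattice, and let $F(t)=\avg{B_t(y_k,y_k)}$. Applying Eq.~(\ref{cap}) to growing windows shows that
\begin{equation}\label{Flim}
F(t)\ge J_kt,\qquad \lim_{t\to\infty}F(t)/t=J_k .
\end{equation}

Take an optimal loop of duration $2\tau$. Consider its piece from the last visit to the bottleneck before time $\tau$ to the first visit after time $\tau$. This piece is clean, so it costs at least a quarter of its duration, minus $C\eps$. By Eq.~(\ref{narrow}) we can replace it, at extra cost at most $C\eps$, by a piece that is at $y_k$ at time $\tau$. Therefore $2F(\tau)\le F(2\tau)+C\eps$.

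Bare costs do not involve Langmuir kinetics, so the same argument applies with $2^lN$ in place of $N$. Writing $\eps_l$ for the corresponding value of $\eps$, it gives
\[
\frac{F(2^l\tau)}{2^l\tau}\le\frac{F(2^{l+1}\tau)}{2^{l+1}\tau}+C\eps_l .
\]
Since $\sum_l\eps_l\le C\eps$, Eq.~(\ref{Flim}) yields $F(\tau)\le J_k\tau+C\eps$.

So w.o.p.\ there is a lazy loop at $y_k$, of duration $\tau$, with $B\le J_k\tau+C\eps$. It stays within $d$ of $y_k$ and is thus a path on the actual track. Equation~(\ref{g}) with $\lambda=J_k$ forces $g=O(\eps)$ and $\delta_k|w|=O(\eps)$, so that $b|w|=O(\eps)$. By Eq.~(\ref{abel}), the loop has $S\le J_k(1-e^{-\tau})+C\eps$. Inserting it into Eq.~(\ref{dp}) proves Eq.~(\ref{atk}).
\epf

\subsection{One defect: the exact phase diagram}

Take one bond of rate $q<1$ at $x_d$. By Eq.~(\ref{cons}), $F(t)/\omega$ is the mean number of particles that have crossed it, starting from the step configuration. So by Eq.~(\ref{Flim}) its capacity is the current $J(q)$ of Sec.~\ref{review}. The exact defect strength is
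\begin{equation}\label{delta}
\delta=\sqrt{\tfrac14-J(q)} .
\end{equation}

For $\Omega_A=\Omega_D=\Omega$, Theorem~\ref{t2} reads
\begin{equation}\label{K1}
j(x)=\tfrac14-\Big[\max\big\{0,\ \tfrac12-\alpha-\Omega x,\ \tfrac12-\beta-\Omega(1-x),\ \delta-\Omega|x-x_d|\big\}\Big]^2 .
\end{equation}
The four entries correspond to maximal-current, low-density, high-density and bottleneck regions. This is the construction of Ref.~\cite{pmkf}, with $\delta$ in place of $\delta_{\rm MF}$. The screening length is $\xi=\delta/\Omega$. The defect is relevant exactly when
\[
\alpha>\tfrac12-\delta-\Omega x_d\qquad\text{and}\qquad\beta>\tfrac12-\delta-\Omega(1-x_d).
\]
A domain wall upstream of the defect, when present, sits at
\begin{equation}\label{wall}
x_{\rm w}=\tfrac12\big[x_d+(\tfrac12-\delta-\alpha)/\Omega\big].
\end{equation}
The phases of Ref.~\cite{pmkf} are therefore phases of the stochastic model. Their mean-field boundaries, however, are not exact. By Eq.~(\ref{slow}), $\xi$ is positive for every $q<1$ but vanishes faster than any power of $1-q$, whereas Eq.~(\ref{mf}) makes it vanish linearly.

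For $K>1$, let $j_K^*(x)$ be the exit profile with $\delta_{m+1}=0$. This is the current of the clean track for $\alpha,\beta\ge\frac12$, and by monotonicity it is the largest one. If the clean profile is at most $J(q)$ at $x_d$, Step 2 applies to it unchanged, and the defect has no macroscopic effect. Otherwise the defect changes the profile. Hence bottleneck phases exist if and only if
\begin{equation}
J(q)<j_K^*(x_d).
\end{equation}
Since $j^*_K(x_d)<\frac14$ and $J$ is continuous, this defines a threshold $q_c<1$. For $K=1$, in contrast, every $q<1$ produces bottleneck phases.

\subsection{The exponent $1/2$ is optimal}

Take $K=1$ and parameters for which the wall in Eq.~(\ref{wall}) lies in $(0,x_d)$, with a density jump $\Delta>0$. Compare the entrance rates $\alpha$ and $\alpha+\eta$, where $\eta=a(N\ln N)^{-1/2}$ and $a$ is a small constant.

Run two copies of one system with the same clocks and refreshments. The number of sites where they differ never increases, and each difference is erased at rate at least $1$. After a time $2\ln N$, the system is therefore within $1/N$ of its steady state in total variation.

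Over that time, the entrance clocks of rates $\alpha$ and $\alpha+\eta$ have relative entropy at most $2\eta^2\ln N/(\omega\alpha)=O(a^2)$. By Pinsker's inequality, the two steady states are within $Ca+2/N$ in total variation. Their densities differ by no more than this at any site.

The predicted wall moves by $\eta/2\Omega$. Across the interval that it sweeps, the increments of $j(x)$ for the two systems differ by $[\Delta+o(1)]\eta$. By Eq.~(\ref{balance}), the increments of the true currents differ by at most $[Ca+o(1)]\eta$. For small $a$ and large $N$, one of the two systems must therefore have
\begin{equation}
\max_i|j_i-j(i/N)|\ge\frac{a\Delta}{8\sqrt{N\ln N}} .
\end{equation}
The uniform bound of Theorem~\ref{t2} is thus sharp up to logarithms.

\subsection{Quenched random rates}

Now let $r_1,\dots,r_{N-1}$ be independent and identically distributed, with essential infimum $r_*>0$, and fix $\alpha,\beta$. By Eq.~(\ref{cons}), $B_t$ is the height grown from a step configuration. The shape theorem of Ref.~\cite{sep99} therefore states that, on the infinite random lattice,
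\begin{equation}\label{shape}
B_t(y,y+z)\to tL(z/t)\ \text{ in probability},\qquad
f(\tfrac12+\sigma)=\inf_\nu\,[L(\nu)-\sigma\nu],
\end{equation}
with $L$ deterministic and convex.

In this subsection, subsolutions are defined by Eq.~(\ref{sub}) with $f(\frac12+\sigma)$ in place of $\frac14-\sigma^2$. Let $J_{\rm L}$ and $J_{\rm R}$ be the capacities of the left and right halves of the sample, end bonds included.

\begin{theorem}\label{t3}
Let $\Phi$ be the supremum of all subsolutions with $\phi(0)\le J_{\rm L}$ and $\phi(\Lambda)\le J_{\rm R}$. Then $\max_i|j_i-\Phi(\omega i)|\to0$ in probability with respect to the disorder.
\end{theorem}

The particular sample thus enters the macroscopic profile through only two numbers.

\medskip
\pf Build the two halves of the track from two fixed independent sequences of rates, counted from the respective ends. Then $J_{\rm L}$ and $J_{\rm R}$ decrease to limits. Subtracting a positive constant preserves subsolutions, so $\Phi$ is Lipschitz in $J_{\rm L}$ and $J_{\rm R}$. We may therefore replace them by their limits.

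Extend the bulk rates to the infinite lattice by independent copies. The clock average $\avg{B_t(y,y')}$ is uniformly Lipschitz in $y$, $y'$ and $t$. So any subsequence has a further subsequence along which, for almost every sample, this average converges locally uniformly to the limit in Eq.~(\ref{shape}). By concentration, $B_t$ is w.o.p.\ uniformly close to that limit too. Fix such a sample, and let $v_\infty$ be a uniform limit point of the Lipschitz functions $v$. By Theorem~\ref{t1}, it suffices to show that $v_\infty=\Phi$.

Equation~(\ref{vwin}) gives $v_\infty(0)\le J_{\rm L}$ and $v_\infty(\Lambda)\le J_{\rm R}$. All charges are nonnegative, so a path with displacement $z$ satisfies
\begin{equation}\label{BS}
e^{-t}(B-bz)\le S\le B-bz .
\end{equation}
For $y$ in the interior and $t$ small, an optimal lazy path from $y$ to $y+\nu t$ avoids the ends. Equation~(\ref{dp}) then gives
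\[
v_\infty(y)\le t[L(\nu)-b\nu]+e^{-t}v_\infty(y+\nu t).
\]
At a point of differentiability, let $t\to0$ and minimize over $\nu$. This shows that $v_\infty$ is a subsolution, so $v_\infty\le\Phi$.

Conversely, let $\phi$ be a subsolution obeying the two constraints. Take a lazy path from $y$ to $y'$, of small duration $\tau$ and without final jump. It consists of at most two bulk pieces and one loop at an end.

For a bulk piece of duration $t$ and displacement $z$, Eq.~(\ref{shape}) gives $tL(z/t)-bz\ge t\phi-z\phi'$ at almost every point. Average this over the segment between the endpoints of the piece, or use continuity if $z=0$. We get
\[
B-bz\ge t\phi(y)-\Delta\phi-C\tau^2-o(1),
\]
where $\Delta\phi$ is the increment of $\phi$ over the piece. The loop obeys the same bound, by Eq.~(\ref{cap}) and the constraint at that end. Adding the pieces and using Eq.~(\ref{BS}),
\[
S\ge\phi(y)-e^{-\tau}\phi(y')-C\tau^2-o(1).
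\]
Equation~(\ref{dp}) yields $\max(\phi-v_\infty)\le C\tau$. Letting $\tau\to0$ gives $v_\infty\ge\Phi$.
\epf

Suppose that $b<\sigma_*$, with $\sigma_*$ as in Eq.~(\ref{plateau}), and put $\kappa=\sigma_*-b$. Then $\min\{r_*/4,\ \kappa y,\ \kappa(\Lambda-y)\}$ is a subsolution that vanishes at both ends. Also $f\le r_*/4$ by concavity. Theorem~\ref{t3} and Eq.~(\ref{balance}) therefore give, for all $\alpha$ and $\beta$, the macroscopic profiles
\begin{equation}
j(x)=\frac{r_*}{4},\qquad\rho(x)=\rho_I\qquad\text{whenever}\quad
\min(x,1-x)>\frac{r_*}{4\kappa\Lambda}.
\end{equation}
A clean track has a region at the maximum of its current-density relation only when $K=1$. With disorder and large $\Lambda$, such a region exists for a whole interval of binding constants.

\section{Conclusion}\label{concl}

Up to an error of order $N^{-1/2}\ln^{3/2}N$, Langmuir kinetics acts on the path representation of the TASEP as an exponential discount. This holds for every arrangement of slow bonds and requires no knowledge of the stationary measure. From it we derived the local minimal principle of Ref.~\cite{gs} for finitely many bottlenecks, with the optimal power of $N$. We also obtained the exact form of the phase diagram of Ref.~\cite{pmkf} and the limiting profile under quenched disorder.

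Some questions remain. The capacities $J(q)$ and the function $f$ are properties of the conservative TASEP for which no closed form is known. We have not optimized the logarithmic factor, and Theorem~\ref{t3} comes without a rate of convergence.

\end{document}
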